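\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Min-Cost Terminal Backup in\\ Edge-Capacitated Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with nonnegative integer edge capacities and costs, a set $T$ of terminals, and a requirement $r(t)$ for each $t\in T$. The \emph{capacitated terminal backup problem} asks for a cheapest multiset of edges, within the capacities, that contains $r(t)$ edge-disjoint paths from each terminal $t$ to the other terminals. It has been open whether this problem is NP-hard or tractable, and the best known approximation ratio was $4/3$.

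We solve the problem exactly by a randomized algorithm whose running time is polynomial in the input size and the largest cost. Capacities and requirements may be given in binary. Hence the problem is not strongly NP-hard unless $\mathrm{NP}=\mathrm{RP}$, and it has a randomized fully polynomial approximation scheme. For arbitrary costs we also find an optimum deterministically with polynomially many arithmetic operations, though on numbers of exponential length.
\end{abstract}

\noindent\emph{Keywords}: terminal backup, minimum cost multiflow, $T$-path, Pfaffian

\section{Introduction}

\subsection{Terminal backup}

Graphs are undirected and loopless, and may have parallel edges. A graph $G$ has node set $VG$ and edge set $EG$, and $\delta(X)$ is the set of edges with exactly one end in $X\subseteq VG$. For a function $x$ and a set $S$, we abbreviate $\sum_{e\in S}x(e)$ to $x(S)$.

Let $T\subseteq VG$ be a set of at least two \emph{terminals}. The other nodes are \emph{inner}. For $t\in T$, a \emph{$t$-set} is a set $X\subseteq VG$ with $X\cap T=\{t\}$. Our subject is the following problem.
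\begin{itemize}
\item[(B)] \emph{Given capacities $c\colon EG\to\Z_+$, costs $a\colon EG\to\Z_+$ and requirements $r\colon T\to\Z_+$, find an integer vector $x$ minimizing $a\cdot x$ subject to}
\begin{equation}\label{eq:B}
0\le x\le c,\qquad x(\delta(X))\ge r(t)\quad\text{for each $t\in T$ and each $t$-set $X$.}
\end{equation}
\end{itemize}
By Menger's theorem, \eqref{eq:B} says that each terminal $t$ can send $r(t)$ units to the other terminals through the purchased edges. We assume that $x=c$ is feasible.

\subsection{Previous results}

Anshelevich and Karagiozova~\cite{AK} solved the case $r\equiv1$ in polynomial time. Bern\'ath, Kobayashi and Matsuoka~\cite{BKM} did the same for arbitrary $r$ and infinite capacities, and asked whether the capacitated problem is tractable. The question is repeated in~\cite{Fu,Hi,HI}.

Fukunaga~\cite{Fu} showed that the linear relaxation of (B) is a min-cost multiflow problem with half-integer optimal solutions, and obtained a $4/3$-approximation by rounding. Hirai~\cite{Hi} gave a combinatorial implementation, which Hirai and Ikeda~\cite{HI} extended to node capacities. We know of no better ratio for (B), and of no exact algorithm running in polynomial time even for unit costs.

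Min-cost packing of edge-disjoint paths between terminals is well understood, thanks to Karzanov~\cite{K97}; see also Hirai and Pap~\cite{HP}. However, solutions of (B) need not decompose into such paths. A star whose three leaves are terminals with requirement 1 is the smallest example.

\subsection{New results}

\begin{theorem}\label{th:main}
There is a randomized algorithm for (B) that runs in time polynomial in the binary input size and $\max_e a(e)$. Its output is always feasible, and is optimal with probability at least $1/2$.
\end{theorem}

In particular, (B) is not strongly NP-hard unless $\mathrm{NP}=\mathrm{RP}$.

\begin{theorem}\label{th:large}
Let the costs be arbitrary.
\begin{itemize}
\item[\rm(i)] A randomized algorithm finds, with probability at least $1/2$, a $(1+\eps)$-approximate solution of (B) in time polynomial in the input size and $1/\eps$.
\item[\rm(ii)] A deterministic algorithm finds an optimal solution with polynomially many arithmetic operations and comparisons on rational numbers.
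\end{itemize}
\end{theorem}

The numbers in (ii) can have exponentially many digits. So we do not prove that (B) is in P, and weak NP-hardness is not excluded. We do not treat node capacities.

The main tool is the geodesic method of Babenko and Karzanov~\cite{BK}, which builds on~\cite{K94}. An optimal dual solution divides the graph into \emph{zones} of terminals. Within a zone an optimal multiflow is a single-commodity flow, and different commodities interact only where zones meet. In~\cite{BK} the parity obstacle is then overcome by showing that each odd component of a barrier reduces to a single gadget.

Solutions of (B) consist of paths and three-armed \emph{claws}. We use zones to show that each claw of an optimal solution has an odd set of the dual to itself, inside which it can be traded for a path (Lemma~\ref{lm:local}). It follows that raising a requirement by one creates or destroys at most one claw center. Similar phenomena are known for packing edges and triples~\cite{CHP,AK}. Once the centers are prescribed, a Pfaffian finds the solution.

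Section~\ref{sec:pre} restates (B) as a packing problem. Section~\ref{sec:pf} constructs the Pfaffian and states the exchange property on which the algorithm of Section~\ref{sec:alg} rests. This property is proved in Section~\ref{sec:proof}. The Appendix deals with large capacities.

\section{Preliminaries}\label{sec:pre}

\subsection{Packings of paths and claws}

A \emph{network} is a graph $H$ with a set $T$ of pairwise nonadjacent terminals and rational edge costs $b$. An edge is a \emph{terminal edge} if it meets $T$, and is \emph{inner} otherwise. Terminal edges may have any costs. With $n$ the number of inner nodes, we require
\begin{equation}\label{eq:pos}
b(e)>n\quad\text{for each inner edge $e$.}
\end{equation}

A \emph{path} is a walk without repeated edges whose intermediate nodes are inner. A \emph{$T$-path} joins two distinct terminals. A \emph{claw} consists of three edge-disjoint paths, its \emph{arms}, from three distinct terminals to one inner node, its \emph{center}. A \emph{packing} $F$ is a collection of edge-disjoint $T$-paths and claws. We also write $F$ for its edge set. Put
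\[
\cost(F):=b(F)+(\text{number of claws in }F),
\]
and call $F$ \emph{optimal} if it has minimum cost among all packings in $H$. Let $\tau(F)$ be the set of terminal edges of $F$, and $O(F)$ the set of its centers. The pair $(\tau(F),O(F))$ is the \emph{signature} of $F$.

We often use the following \emph{regrouping}. Take edge-disjoint paths from terminals to an inner node $v$, at most half of which start at any one terminal. If their number is even, they can be paired into $T$-paths. If it is odd, we form a claw from paths of three most frequent terminals and then pair the rest.

For example, two claws with a common center regroup into three $T$-paths. Hence an optimal packing $F$ has distinct centers, and $O(F)$ is the set of inner nodes of odd degree in $F$.

An edge set $F$ is \emph{valid} if $|F\cap\delta(X)|\ge|F\cap\delta(t)|$ for each $t\in T$ and each $t$-set $X$. If equality holds, $X$ is \emph{tight}. Every packing is valid, and its tight sets contain none of its centers.

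\subsection{Zones}

Let $\lambda>0$, and let $\ell\ge0$ be edge lengths such that $\dist_\ell(s,t)\ge2\lambda$ for distinct terminals $s,t$. Put $\pi_t(v):=\min\{\lambda,\dist_\ell(t,v)\}$. The \emph{zone} of $t$ is $V^t:=\{v\mid\pi_t(v)<\lambda\}$. The zones are disjoint, and nodes in no zone are \emph{central}. Each edge $uv$ satisfies
\begin{equation}\label{eq:lip}
\sum\nolimits_{t\in T}|\pi_t(u)-\pi_t(v)|\le\ell(uv).
\end{equation}
Indeed, two terms are nonzero only if $u\in V^s$ and $v\in V^t$ with $s\ne t$, and then the sum is $2\lambda-\dist_\ell(s,u)-\dist_\ell(t,v)$.

For $0\le\rho<\lambda$, the \emph{ball} $B_t(\rho):=\{v\mid\pi_t(v)\le\rho\}$ is a $t$-set. By \eqref{eq:lip}, each vector $y\ge0$ on the edges satisfies
\begin{equation}\label{eq:balls}
\ell\cdot y\ \ge\ \sum\nolimits_{t\in T}\int_0^\lambda y(\delta(B_t(\rho)))\,d\rho .
\end{equation}

The next lemma is essentially the strengthening of the Lov\'asz--Cherkassky theorem obtained in~\cite{BKM}. We give a proof using zones.

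\begin{lemma}\label{lm:dec}
Each valid set $F$ contains a packing that has distinct centers and uses all terminal edges of $F$.
\end{lemma}

\begin{proof}
Delete inner edges as long as $F$ stays valid, and work in the graph $(VH,F)$. Let $d(t)$ be the degree of $t$. Now every edge leaves some tight set.

For each $t$, give the tight $t$-sets equal weights summing to 1. Let $\ell(e)$ be the total weight of the sets $X$ with $e\in\delta(X)$. Then $\ell>0$, $\ell(F)=d(T)$, and distinct terminals are at distance at least 2. Take $\lambda=1$ and $y\equiv1$. Validity forces equality in \eqref{eq:balls}. So all balls, including the zones, are tight, and every edge leaves some ball.

For each $t$, take $d(t)$ edge-disjoint paths from $t$ to $T-t$ and stop each at its first node outside $V^t$. These paths cover all edges leaving the balls of $t$. An edge between two zones is the last edge of two of the paths, and we merge those into a $T$-path. The remaining paths are edge-disjoint, end at central nodes, and use all edges there.

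At most half of the paths ending at a central node $v$ start at $t$, since otherwise $|F\cap\delta(V^t+v)|<d(t)$. So we can regroup the paths at each central node.
\end{proof}

This packing has at most $n$ claws. In view of \eqref{eq:pos}, no inner edge can be deleted from an optimal packing without destroying validity. That is,
\begin{equation}\label{eq:crit}
\text{each inner edge of an optimal packing leaves one of its tight sets.}
\end{equation}

\subsection{Translating to packings}\label{ssec:trans}

The following reduction is proved in the Appendix.

\begin{lemma}\label{lm:cap}
Given an instance of (B), one can find in polynomial time an integer vector $y\ge0$ and a feasible instance $(G,T,c',a,r')$ with $c'(EG)$ polynomially bounded in the size of $G$, such that $x'\mapsto x'+y$ takes feasible solutions to feasible solutions and optimal ones to optimal ones.
\end{lemma}

So we may assume that $m:=c(EG)$ is polynomially bounded. Build a network $H$ whose $n$ inner nodes are all the nodes of $G$. Replace each $e\in EG$ by $c(e)$ copies of cost $(n+1)(1+(m+1)a(e))$. For each $t\in T$, add a terminal $t^*$ joined to $t$ by $m$ edges of cost 0. A packing, or a set of terminal edges, \emph{meets} $r$ if it has at least $r(t)$ edges at each $t^*$.

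If a packing meets $r$, then its \emph{load}, which counts the used copies of each edge of $G$, satisfies \eqref{eq:B}.

Conversely, let $x$ satisfy \eqref{eq:B}. Let $d(t)\ge r(t)$ be the minimum of $x(\delta(X))$ over the $t$-sets, attained at $X_t$. If $X\subseteq VG$ and $X\cap T=R+t$ with $t\notin R$, then
\begin{equation}\label{eq:ext}
x(\delta(X))+d(R)\ \ge\ x\bigl(\delta(X-\textstyle\bigcup_{s\in R}X_s)\bigr)\ \ge\ d(t).
\end{equation}
Hence, for integer $x$, taking $x(e)$ copies of each $e$ and $d(t)$ edges at each $t^*$ gives a valid set. By Lemma~\ref{lm:dec}, it contains a packing that meets $r$.

A packing with distinct centers and load $x$ costs $(n+1)(m+1)\,a\cdot x$ plus a nonnegative amount smaller than $(n+1)(m+1)$. Therefore the load of a cheapest packing meeting $r$ solves (B).

\section{Packings with prescribed centers}\label{sec:pf}

\subsection{Auxiliary matrix}

Our matrix is inspired by the linear representation of $T$-paths (see~\cite[Ch.~73]{Sch}), by Fisher's encoding of even subgraphs as matchings~\cite{Fi}, and by the algebraic approach to shortest disjoint paths in~\cite{BH}. To accommodate claws, we represent terminals by points of a conic.

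Let $H$ be any network. Identify its terminals with distinct integers, and put
\[
\xi_t:=\begin{pmatrix}1\\t\\t^2\end{pmatrix},\qquad
Q:=\begin{pmatrix}0&0&1\\0&-2&0\\1&0&0\end{pmatrix}.
\]
Then $\xi_s^\top Q\xi_t=(s-t)^2$, and any three of the vectors $\xi_t$ are linearly independent.

Fix a set $O$ of inner nodes. Give each inner node $v$ one \emph{port} for each incident edge. Add a spare port if needed, so that $v$ has an odd number of ports exactly when $v\in O$.

Let $D$ be the following skew-symmetric matrix indexed by the ports. Each pair of ports of one node carries its own \emph{local variable}. The two ports of an inner edge $e$ carry a variable $\eta_e$. All other entries are zero.

For a set $S$ of terminal edges, we border $D\otimes Q$ by one row and one column for each $f\in S$ to get a skew-symmetric matrix $K(S,O)$. If $f$ is incident with the terminal $t$, its column contains $Q\xi_t$ in the three rows of the port of $f$, and zeros elsewhere. Put $Z(S,O):=\Pf K(S,O)$, which is zero if the order is odd. We view $Z(S,O)$ as a polynomial in $\eta$ whose coefficients are polynomials in the local variables.

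\begin{lemma}\label{lm:pf}
{\rm(i)} Suppose $\prod_e\eta_e^{k(e)}$ occurs in $Z(S,O)$. Then $S\cup\{e\mid k(e)>0\}$ is valid, and $O$ is the set of inner nodes $v$ with $k(\delta(v))+|S\cap\delta(v)|$ odd. Here $k=0$ on terminal edges.

{\rm(ii)} If $F$ is a packing with distinct centers, then the product of $\eta_e$ over its inner edges occurs in $Z(\tau(F),O(F))$.
\end{lemma}

\begin{proof}
(i) A term of the Pfaffian is a perfect matching of the indices. Count each $f\in S$ as an index of its inner end. Indices of different nodes are matched only through the variables $\eta_e$, which gives the parity statement.

Now set $\eta_e:=0$ whenever $k(e)=0$. The matrix $K=K(S,O)$ stays nonsingular. Let $X$ be a $t$-set whose inner nodes have $q$ ports in total. Let $S_1$ and $S_2$ be the sets of edges of $S$ joining $X-t$ to $t$ and to $T-t$, respectively. Let $E'$ be the set of inner edges $e\in\delta(X)$ with $k(e)>0$.

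Consider the space spanned by the unit vectors of $S_1$ and the vectors $h\otimes\xi_t$, where $h$ runs over the unit vectors of the ports in $X$. Its dimension is $q+|S_1|$. Since $\xi_t^\top Q\xi_t=0$, its image under $K$ lies in the span of the unit vectors of $S_2$ and the vectors $h\otimes Q\xi_t$, where $h$ is a port in $X$ or the outer port of an edge of $E'$. Thus $q+|S_1|\le q+|E'|+|S_2|$. The edges of $S$ at $t$ that are not in $S_1$ lie in $\delta(X)$, so the validity inequality for $X$ follows.

(ii) Set $\eta_e:=0$ for $e\notin F$. At each node, pair the ports of consecutive edges of each $T$-path and each arm. The number of ports not used by $F$ is even, and we pair these arbitrarily. Give the value 1 to the local variables of all these pairs, and to the three variables among the last ports of the arms of each claw. Set the other local variables to 0.

The matrix becomes block diagonal. Each pair of unused ports gives a nonsingular constant block. In the block of a $T$-path or a claw, start at a terminal $t$ and eliminate the pairs of ports one after another by Schur complements. Each step contributes a nonzero constant factor and moves the column $Q\xi_t$ to the next port, multiplied by $\pm\eta_e$. A $T$-path from $s$ to $t$ thus contributes a nonzero multiple of $(s-t)^2\prod\eta_e$.

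For a claw we are left with $D_0\otimes Q$, where $D_0$ is a $3\times3$ matrix with kernel spanned by $\kappa=(1,-1,1)^\top$. It is bordered by the columns $\alpha_i\,h_i\otimes Q\xi_{t_i}$, $i=1,2,3$, where $\pm\alpha_i$ is the product of the $\eta_e$ on the $i$-th arm. The Pfaffian of this matrix is a constant times $\alpha_1\alpha_2\alpha_3$.

To see that the constant is nonzero, let $(u,\sigma_1,\sigma_2,\sigma_3)$ be in the kernel. Combining the rows of the three ports with coefficients $\kappa$ gives $\sum\kappa_i\alpha_i\sigma_i\xi_{t_i}=0$, so $\sigma=0$. Then $u=\kappa\otimes\xi$ for some $\xi$. The last three rows give $\xi_{t_i}^\top Q\xi=0$ for all $i$, so $\xi=0$.
\end{proof}

\subsection{Exchanging signatures}

The \emph{weight} of $\prod\eta_e^{k(e)}$ is $b\cdot k$. Define
\[
\omega(S,O):=b(S)+|O|+(\text{least weight of a monomial in }Z(S,O)),
\]
with $\omega(S,O):=\infty$ if $Z(S,O)=0$. A monomial need not come from a packing with centers $O$, but the next lemma shows that this does no harm.

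\begin{lemma}\label{lm:omega}
{\rm(i)} If $F$ has distinct centers, then $\omega(\tau(F),O(F))\le\cost(F)$.

{\rm(ii)} If $\omega(S,O)<\infty$, there is a packing $F$ with $\tau(F)=S$ and $\cost(F)\le\omega(S,O)$, where equality implies $O(F)=O$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lm:pf}(ii). For (ii), take any monomial of least weight, with exponent vector $k$. Apply Lemma~\ref{lm:dec} to the valid set of Lemma~\ref{lm:pf}(i) to get $F$. If $k$ is not the incidence vector of the inner edges of $F$, then $\cost(F)<\omega(S,O)$ by \eqref{eq:pos}. Otherwise parity gives $O(F)=O$ and $\cost(F)=\omega(S,O)$.
\end{proof}

\begin{lemma}\label{lm:wick}
Suppose $M$ and $M'$ are optimal packings without claws, and $f\in\tau(M')-\tau(M)$. Then there is an optimal packing $M''$ without claws such that $\tau(M'')=\tau(M)\sd\{f,f'\}$ for some $f'\ne f$.
\end{lemma}

\begin{proof}
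Write $S:=\tau(M)$, $S':=\tau(M')$ and $Z(\cdot):=Z(\cdot,\emptyset)$. The matrices $K(\cdot,\emptyset)$ are principal submatrices of one skew-symmetric matrix. The exchange identity for Pfaffians~\cite{DW} gives
\[
Z(S)\,Z(S')=\sum\nolimits_{f'\in(S\sd S')-f}\pm\,Z(S\sd\{f,f'\})\,Z(S'\sd\{f,f'\}).
\]
Compare least weights. For some $f'$, the two values of $\omega$ on the right sum to at most $\omega(S,\emptyset)+\omega(S',\emptyset)$, which is twice the optimal cost. By Lemma~\ref{lm:omega}(ii), both equal the optimal cost, and $M''$ exists.
\end{proof}

The algorithm needs the analogous statement for packings with claws.

\begin{prop}\label{prop:ex}
Let $F$ and $F'$ be optimal packings in a network, and let $f\in\tau(F')-\tau(F)$. Then some optimal packing $F''$ contains $f$ and satisfies
\[
|\tau(F'')\sd\tau(F)|+|O(F'')\sd O(F)|=2 .
\]
\end{prop}

We postpone the proof to Section~\ref{sec:proof} and first derive the two theorems.

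\section{Solving (B) in pseudo-polynomial time}\label{sec:alg}

In this section $H$ is the network of Subsection~\ref{ssec:trans}.

\subsection{Constructing an optimal packing}

Choose vectors $0=r_0\le r_1\le\dots\le r_k=r$, each obtained from the previous one by adding 1 to one coordinate. Here $k=r(T)\le2m$. Let $\mu_j$ be the least cost of a packing meeting $r_j$. We maintain the signature $(S,O)$ of such a cheapest packing, starting with $(\emptyset,\emptyset)$.

Suppose $r_{j+1}$ exceeds $r_j$ at $t$. If $S$ meets $r_{j+1}$, keep the signature. Otherwise choose an edge $f\notin S$ at $t^*$. A \emph{candidate} is a pair that arises from $(S+f,O)$ by adding or deleting one terminal edge or one inner node, and whose first component meets $r_{j+1}$. Replace $(S,O)$ by a candidate minimizing $\omega$.

\begin{lemma}
The new pair is the signature of a cheapest packing meeting $r_{j+1}$.
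\end{lemma}

\begin{proof}
Let $F$ be a packing of cost $\mu_j$ with signature $(S,O)$. Let $R\subseteq S$ consist of $r_j(s)$ edges at each $s^*$. Since the edges at a terminal are parallel, some packing $F'$ of cost $\mu_{j+1}$ contains $R+f$.

Temporarily give the edges of $R$ the cost $-L$, with $L$ large, and give $f$ the cost $\mu_j-\mu_{j+1}$. Then optimal packings contain $R$. Every packing containing $R$, with or without $f$, now costs at least $\mu_j-L|R|$. So both $F$ and $F'$ are optimal.

By Proposition~\ref{prop:ex}, some candidate is the signature of a packing of original cost $\mu_{j+1}$. By Lemma~\ref{lm:omega}, the minimum of $\omega$ over the candidates is $\mu_{j+1}$, and each minimizer is the signature of a packing of this cost.
\end{proof}

Once the final signature is known, scan the inner edges, and set $\eta_e:=0$ permanently whenever this leaves $\omega$ unchanged. The surviving edges form the support of a monomial of least weight. By the proof of Lemma~\ref{lm:omega}(ii), they are the inner edges of a cheapest packing meeting $r$. Thus (B) reduces deterministically to polynomially many evaluations of $\omega$.

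\subsection{Evaluating $\omega$}

Substitute random integers from $\{1,\dots,W\}$ for the local variables. Substitute $\rho_e\zeta^{b(e)}$ for $\eta_e$, where $\rho_e$ is also random and $\zeta$ is an indeterminate. Compute $\det K(S,O)=Z(S,O)^2$ as a polynomial in $\zeta$ by interpolation. This takes time polynomial in the size of $H$, $\log W$ and $\max b(e)$.

By the Schwartz--Zippel lemma, the lowest exponent of $\zeta$ is twice the least weight of a monomial, except with probability at most the order of $K(S,O)$ divided by $W$. For a polynomially large $W$, all evaluations are correct with probability at least $1/2$. We test the result by maximum flow computations, and return $x=c$ if the run has failed to give a feasible solution. This proves Theorem~\ref{th:main}.

\subsection{Arbitrary costs}

To prove Theorem~\ref{th:large}(i), apply Lemma~\ref{lm:cap}, which preserves approximation ratios since $a\cdot y\ge0$. Test whether the edges of cost 0 suffice. If not, try each positive value $\alpha$ of $a$. Delete the edges costing more than $\alpha$ and, if the instance stays feasible, solve it with costs $\lfloor m\,a(e)/(\eps\alpha)\rfloor$. Return the best solution found. When $\alpha$ is the largest edge cost used by an optimal solution, the rounding error is at most $\eps\alpha$, hence at most $\eps$ times the optimum.

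For (ii), we evaluate $\omega$ as follows. Let $\det K(S,O)$ have $N$ variables and degree less than $d$, and let the absolute values of its integer coefficients sum to at most $2^B$. Polynomially bounded $d$ and $B$ can be read off the matrix. Put $\zeta:=2^{-B-1}$. Substitute $\zeta^{d^{i-1}}$ for the $i$-th variable, multiplied by $\zeta^{b(e)d^N}$ if this variable is $\eta_e$. Distinct monomials become distinct powers of $\zeta$. If the polynomial is nonzero and $J$ is the least exponent, then
\[
\zeta^J/2<|\det K(S,O)|\le\zeta^{J-1}/2 .
\]
Hence $J$ is found by repeated squaring, Gaussian elimination and binary search. The least weight in $Z(S,O)$ is $\frac12\lfloor J/d^N\rfloor$. This proves Theorem~\ref{th:large}.

\section{Proof of Proposition~\ref{prop:ex}}\label{sec:proof}

We will replace each claw of an optimal packing by a suitably priced edge to a new terminal, and then apply Lemma~\ref{lm:wick}.

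\subsection{Dual solutions and patches}\label{ssec:dual}

A \emph{fragment} is a pair $\phi=(X,W)$, where $X$ is a set of inner nodes, $W\subseteq\delta(X)$, and $|W|$ is odd. Let $\chi_\phi$ be $1$ on $W$, $-1$ on $\delta(X)-W$, and $0$ elsewhere.

\begin{theorem}[Karzanov~\cite{K97}]\label{th:kar}
For edge costs $b'\ge0$ and $\lambda\ge0$, the maximum of $\sum_{P\in\calP}(2\lambda-b'(P))$ over all collections $\calP$ of edge-disjoint $T$-paths equals the minimum of
\[
\gamma(EH)+\sum\nolimits_{\phi=(X,W)}\beta_\phi(|W|-1)
\]
over all $\beta,\gamma\ge0$ such that $\ell:=b'+\gamma+\sum_\phi\beta_\phi\chi_\phi$ is nonnegative and distinct terminals are at $\ell$-distance at least $2\lambda$.
\end{theorem}

Let $\mu$ be the least cost of a packing without claws in a network $H$. Call such a cheapest claw-free packing \emph{basic}. Obtain $b'\ge0$ from $b$ by adding a large $\lambda>0$ on each terminal edge. The maximum in Theorem~\ref{th:kar} is then $-\mu$. Fix an optimal $\ell$, form its zones, and put $w:=b'-\ell$.

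An edge set $F$ with even degrees at all inner nodes has $\chi_\phi(F)\le|W|-1$ for each fragment, so $w(F)\ge\mu$. On the other hand, a basic packing $M$ has
\[
\mu=w(M)+\sum\nolimits_{P\in M}(\ell(P)-2\lambda).
\]
Hence $M$ minimizes $w$ among these edge sets, and its paths are \emph{geodesics}, that is, $T$-paths of length $2\lambda$.

Subdivide each inner edge joining two different zones by a central node, sharing $\ell$, $b$ and $w$ between the halves in a common proportion. Packings and their costs are not affected. In place of \eqref{eq:pos}, we will only use that the halves have positive costs.

Put $U:=\{e\mid w(e)<0\}$. For basic $M$, the set $M\sd U$ minimizes $|w|$ among the edge sets having the same odd-degree inner nodes as $U$. The Edmonds--Johnson theorem (\cite{EJ}; see \cite[Ch.~29]{Sch}) says that the minimum length of a join equals the maximum value of a fractional packing of odd cuts, and that the cuts can be chosen cross-free.

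Apply it with $T$ contracted to one node. We get a laminar family $\calL$ of sets $X$ of inner nodes with $|U\cap\delta(X)|$ odd, and weights $z_X>0$, such that
\[
z(e):=\sum(z_X\colon X\in\calL,\ e\in\delta(X))\le|w(e)|\quad\text{for each edge $e$}.
\]
By complementary slackness, every basic $M$ satisfies
\begin{equation}\label{eq:cs}
|(M\sd U)\cap\delta(X)|=1\ \text{ for }X\in\calL,\qquad z(e)=|w(e)|\ \text{ for }e\in M\sd U .
\end{equation}
We call the unique edge in $(M\sd U)\cap\delta(X)$ the \emph{deviation} of $M$ at $X$.

Let $e\notin U$ be a terminal edge of some basic packing. A set $X\in\calL$ with $e\in\delta(X)$ is \emph{attached} to $e$. Then $e$ is the deviation at $X$ of every basic packing containing $e$. By laminarity, sets attached to different edges of one basic packing are disjoint.

The \emph{gates} of an attached set $X$ are the inner edges in $U\cap\delta(X)$. Each gate $g$ satisfies
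\begin{equation}\label{eq:gate}
\ell(g)=b(g)+|w(g)|\ge z(g)>0 .
\end{equation}
It also lies on a geodesic, along which \eqref{eq:lip} holds with equality, and it does not join two different zones. So exactly one function $\pi_t$ changes along $g$. We call this $t$ the \emph{owner} of $g$, and we direct $g$ from \emph{tail} to \emph{head} so that $\pi_t$ increases.

Take disjoint attached sets $Y_1,\dots,Y_k$ and their gates, and let $Y_0$ consist of the other inner nodes. Let $E(Y_i)$ be the set of edges with one end in $Y_i$ and the other in $Y_i\cup T$. Form a graph from $E(Y_i)$ and the gates with an end in $Y_i$. If a gate enters $Y_i$, move its tail to its owner. If it leaves $Y_i$, move its head to a new terminal of its own.

A \emph{patch} on $Y_i$ is a packing in this graph that uses all its gates, and in which each leaving gate ends a path starting at the owner of that gate. The cost of a patch counts its claws and its edges in $E(Y_i)$. For $i\ge1$, these notions do not depend on the other sets.

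Patches on $Y_0,\dots,Y_k$ can always be \emph{glued} into a packing in $H$. Indeed, take a $T$-path or an arm of a patch that does not end with a leaving gate. If it starts with a gate owned by $t$, prepend the path ending with that gate, and repeat. Each gate starts only one path or arm, so no gate recurs, and we arrive at a genuine terminal edge at $t$. Whatever is left over forms closed walks of inner edges, which we discard.

The glued packing has the terminal edges and the centers of the patches. Its cost is at most the total cost of the patches and the gates, with equality only if nothing was discarded.

A packing \emph{splits} along $Y_1,\dots,Y_k$ if cutting it at the gates gives patches on $Y_0,\dots,Y_k$. A basic packing splits along any disjoint sets attached to its edges. This is because a geodesic from $s$ to $t$ first passes gates owned by $s$ forwards, and then gates owned by $t$ backwards.

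\subsection{Localizing the claws}

\begin{lemma}\label{lm:local}
Let $M$ be basic, and let $F$ be a packing of cost $\mu$ with distinct centers. Suppose that
\begin{itemize}
\item[\rm(a)] each $v\in O(F)$ is incident with a terminal edge $e_v\in M-F$;
\item[\rm(b)] each packing contained in $F\cup M$ with centers in $O(F)$ costs at least $\mu$.
\end{itemize}
Then there are sets $Y_v\in\calL$ attached to $e_v$, $v\in O(F)$, such that $F\cap\delta(Y_v)=U\cap\delta(Y_v)$, the packing $F$ splits along these sets, and on each $Y_v$ the patches of $F$ and $M$ have equal costs.
\end{lemma}

\begin{proof}
Call $X\in\calL$ \emph{closed} if $F\cap\delta(X)=U\cap\delta(X)$. This edge set has odd size, so $X$ contains a center $v$. Then $e_v\notin U$. Thus $X$ is attached to $e_v$, and by \eqref{eq:cs} it contains no other center. The closed sets containing a given center form a chain.

\smallskip\noindent\emph{Step 1: stems.}
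From each terminal edge of $F$, at a terminal $t$ say, follow its $T$-path or arm up to the first node outside $V^t$. This walk is a \emph{stem} of $t$. The part of an arm after its own stem, possibly empty, is its \emph{remainder}.

It may happen that the arm of $t$ reaches its center $v$ without leaving $V^t$. This holds for at most one arm of a claw. We then \emph{continue} the stem backwards along a second arm until it leaves $V^t$. The second arm is chosen as follows. Let $X$ be the largest closed set containing $v$ that has a gate on the remainder of one of the other two arms. Leave an arm with such a gate as the third arm, and continue along the other. If there is no such $X$, choose arbitrarily.

An edge passed from $u$ to $u'$ by a stem of $t$ gains $\pi_t(u')-\pi_t(u)$. Let $g_F(e)$ be the total gain of $e$. Two stems share an edge only if it joins their two different zones. So an inner edge lies on at most one stem, and $g_F\le\ell$ by \eqref{eq:lip}. Each stem gains $\lambda$ in all. Define $g_M$ in the same way. Since $M$ consists of geodesics, $g_M=\ell$ on $M$.

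Call a closed set \emph{sealed} if $g_F>0$ on all its gates. Each of its gates is then passed forwards by a stem of its owner. We claim that
\begin{equation}\label{eq:rem}
\text{a sealed set containing a center contains the remainders of that claw.}
\end{equation}
Suppose not. Then a gate of the sealed set $Y$ lies on a remainder. Its gain is positive, so it lies on a continued stem, on the second arm. Hence $Y\subseteq X$ for the set $X$ above. The remainder of the third arm has a node outside $X$ and ends in $Y$, so it contains a gate of $Y$. This gate is on no stem, a contradiction.

\smallskip\noindent\emph{Step 2: patches.}
Call a center $v$ \emph{good} if some sealed set contains it, and choose such a set $Y_v$. Cut $F$ at the gates of $Y_v$ and consider the pieces inside $Y_v$.

A leaving gate is preceded by a part of a stem of its owner, which starts at the owner or at an entering gate with the same owner. This part does not run through the branching point of its claw: other centers lie outside $Y_v$, and by \eqref{eq:rem} a stem continued at $v$ passes no gate afterwards. Each other piece is a path or the claw at $v$, and its ends lie on stems of distinct terminals. So we obtain a patch on $Y_v$.

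Let $\Delta_v$ be its cost minus the cost of the patch of $M$ on $Y_v$. Gluing it to the outer patch of $M$ and using (b), we get $\Delta_v\ge0$.

If all centers are good, then by \eqref{eq:rem} no continued stem passes a gate of a chosen set after its center. The same argument then gives a patch on the set $Y_0$ of remaining inner nodes, and $F$ splits.

\smallskip\noindent\emph{Step 3: counting.}
In general, let $Y_0$ consist of the inner nodes outside the chosen sets, and put $E_0:=E(Y_0)$. We show that $b(F\cap E_0)\ge b(M\cap E_0)$.

Let $P$ be $F$ or $M$. Both use the same edges between $Y_0$ and the chosen sets. These are gates, and each is passed forwards by exactly one stem of $P$. Gains telescope along each maximal part of a stem in $E_0$. Therefore $g_P(P\cap E_0)=\lambda|\tau(P)\cap E_0|+C$, where $C$ depends only on the gates. It follows that
\begin{equation}\label{eq:count}
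b(P\cap E_0)-w(U\cap E_0)-C=|w|\bigl((P\sd U)\cap E_0\bigr)+(\ell-g_P)(P\cap E_0).
\end{equation}

Let $\sigma$ be the sum of $z_X$ over the sets $X\in\calL$ contained in $Y_0$. Any other $X\in\calL$ either lies in some $Y_v$ or contains one. In the first case $\delta(X)$ misses $E_0$. In the second case the deviation of $M$ at $X$ is $e_v\notin E_0$. So by \eqref{eq:cs}, the right side of \eqref{eq:count} is at most $\sigma$ for $P=M$.

Now let $P=F$, and take $X\in\calL$ with $X\subseteq Y_0$. If $X$ is not closed, then $\delta(X)$ has an edge $e\in F\sd U$. It lies in $E_0$ because the sets $Y_v$ are closed, and it contributes $|w(e)|\ge z(e)$. If $X$ is closed, its center is not good, so $X$ has a gate $e$ with $g_F(e)\le0$. This gate lies in $F\cap E_0$ because the sets $Y_v$ are sealed, and it contributes at least $\ell(e)\ge z(e)$ by \eqref{eq:gate}. So the right side of \eqref{eq:count} is at least $\sigma$ for $P=F$.

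Consequently,
\[
0=\cost(F)-\cost(M)\ \ge\ \sum\nolimits_{v\text{ good}}\Delta_v+(\text{number of centers that are not good}).
\]
Thus all centers are good and all $\Delta_v$ vanish.
\end{proof}

The lemma gives two operations, neither of which increases the cost.

First, we can replace the patches of $F$ on all $Y_v$ by those of $M$. This gives a basic packing $F^\circ$ with $\tau(F^\circ)=\tau(F)\cup\{e_v\mid v\in O(F)\}$.

Second, let $M'$ be any basic packing containing $e_v$. Its patch on $Y_v$ costs the same as that of $M$, since the two can be swapped. So we can replace it by the patch of $F$. This \emph{conversion} of $e_v$ removes $e_v$, creates a claw at $v$, and keeps all other terminal edges. Different edges of $M'$ can be converted simultaneously, even with patches from different packings $F$, because the attached sets are disjoint.

\subsection{Pricing the claws}

Let $F$ be an optimal packing in $H$, and put $O:=O(F)$. Obtain $H^+$ by adding, for each $v\in O$, a new terminal joined to $v$ by an edge $e_v$ of cost $p(v)$. We call $p$ a \emph{weak certificate} for $F$ if
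\begin{itemize}
\item[(C1)] some claw-free packing in $H^+$ contains all the edges $e_v$ and costs the same as $F$;
\item[(C2)] no packing in $H^+$ with centers in $O$ is cheaper than $F$.
\end{itemize}
The certificate is \emph{strong} if, moreover, $F$ is optimal in $H^+$.

\begin{lemma}\label{lm:weak}
Every optimal packing has a weak certificate.
\end{lemma}

\begin{proof}
For $\theta\ge0$, obtain $b_\theta$ from $b$ by adding $\theta$ on $EH-F$ and subtracting $\theta$ on $\tau(F)$. Then $F$ stays optimal. For $\theta>0$, each optimal packing in $H$ lies in $F$ and contains $\tau(F)$. By \eqref{eq:crit}, it has the same edges as $F$, and hence the same centers. In this sense $F$ is the \emph{unique} optimum.

Let $\Theta$ be the set of $\theta\ge0$ for which $F$ has a weak certificate with respect to $b_\theta$. For a fixed packing in (C1), the conditions on $(\theta,p)$ define a rational polyhedron. So $\Theta$ is a finite union of closed intervals with rational ends.

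Next, $\Theta$ is nonempty. Take $p\equiv1$ and a large $\theta$. Adding all the edges $e_v$ to $F$ and regrouping gives (C1). A packing $N$ cheaper than $F$ would contain $\tau(F)$ and avoid $EH-F$. No edge $e_v$ leaves a tight set of $F$, so $N\supseteq F$ by \eqref{eq:crit} and the validity of $N$. By parity, each $v\in O$ is a center of $N$ or has $e_v\in N$. Thus $N$ is not cheaper.

Suppose that $\theta:=\min\Theta$ is positive. Take a certificate $p$ for $b_\theta$ and a packing $M$ as in (C1). Then $M$ is basic in $H^+$, of cost $\mu=\cost(F)$. Fix a dual solution for $H^+$ as in Subsection~\ref{ssec:dual}. Lemma~\ref{lm:local} gives sets $Y_v$ and patches $F_v$ of $F$ on them. Let $\calP_v$ be the set of claw-free patches on $Y_v$ that contain $e_v$ and cost the same as $F_v$. It contains the patch of $M$.

Let $\calN$ be the set of packings in $H^+$ of cost $\mu$ with centers in $O$. We claim that
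\begin{equation}\label{eq:form}
\text{each $N\in\calN$ arises from $F$ by replacing some patches $F_v$ by members of $\calP_v$,}
\end{equation}
as far as edges and centers are concerned.

By regrouping, $N$ has distinct centers. Also $p\ge1$, as we see by adding one edge $e_v$ to $F$ and regrouping. It follows that $e_v\notin N$ for $v\in O(N)$. Indeed, if $e_v$ were on an arm, we could delete that arm. If it were on a $T$-path, we could delete $e_v$ and regroup the rest of that path with the claw at $v$. Both moves contradict (C2).

So Lemma~\ref{lm:local} applies to $N$ and $M$. In $N^\circ$, convert the edges $e_v$ with $v\in O(N)$ by the patches of $N$, and the edges $e_v\in N$ by the patches $F_v$. The result is a packing in $H$ of cost at most $\mu$. By uniqueness it is $F$, and nothing was discarded in the gluing. This proves \eqref{eq:form}.

Now take $\theta'$ slightly smaller than $\theta$, sharing the costs of subdivided edges in the same proportions as before. Choose $p'(v)$ so that, under $b_{\theta'}$ and $p'$, a cheapest member of $\calP_v$ costs the same as $F_v$. These choices are independent, since $Y_v\cap O=\{v\}$, and $p'\to p$ as $\theta'\to\theta$.

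By \eqref{eq:form}, no member of $\calN$ is now cheaper than $F$. The finitely many other packings with centers in $O$ remain more expensive. So (C2) holds. Replacing each $F_v$ by a cheapest member of $\calP_v$ gives (C1). Hence $\theta'\in\Theta$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:back}
Let $p$ be a strong certificate for $F$, and let $N$ be an optimal packing in $H^+$. Then $H$ has an optimal packing whose set of terminal edges is $\tau(N)\cap EH$ and whose set of centers is the disjoint union of $O(N)$ and $\{v\mid e_v\in N\}$.
\end{lemma}

\begin{proof}
Let $M$ be as in (C1). Apply Lemma~\ref{lm:weak} to $N$ in the network $H^+$. It gives a network $H^{++}$ and a packing $M'$ as in (C1). Both $M$ and $M'$ are basic in $H^{++}$.

Fix one dual solution for $H^{++}$. Lemma~\ref{lm:local} applies to $N$ and $M'$ by (C2). It applies to $F$ and $M$ because both lie in $H^+$. Hence we can convert all edges of $N^\circ$ that are not in $H$. The result is a packing in $H$ of cost at most $\cost(F)$, with the required terminal edges and claws. It is optimal, so its centers are distinct.
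\end{proof}

\begin{lemma}\label{lm:strong}
Every optimal packing has a strong certificate.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{lm:weak} with strong certificates. The arguments that $\Theta$ is closed and nonempty did not use the restriction on centers. At $\theta=\min\Theta>0$, Lemma~\ref{lm:back} and the uniqueness of $F$ show that every optimal packing in $H^+$ has its centers in $O$. So all packings outside $\calN$ cost more than $F$, and they still do so for $\theta'$ close to $\theta$. Thus $p'$ is strong.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ex}}

Take a strong certificate for $F$, with network $H^+$. Then $M:=F^\circ$ is an optimal packing in $H^+$ without claws, and $\tau(M)=\tau(F)\cup\{e_v\mid v\in O(F)\}$.

The packing $F'$ is optimal in $H^+$ too. Take a strong certificate for it there, with network $H^{++}$, and put $M':=(F')^\circ$. Both $M$ and $M'$ are optimal in $H^{++}$, and $f\in\tau(M')-\tau(M)$.

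Lemma~\ref{lm:wick} gives an optimal claw-free packing in $H^{++}$ with terminal edges $\tau(M)\sd\{f,f'\}$. Applying Lemma~\ref{lm:back} twice turns it into an optimal packing $F''$ in $H$. There are three cases.
\begin{itemize}
\item If $f'\in EH$, the signature of $F''$ is $(\tau(F)\sd\{f,f'\},\,O(F))$.
\item If $f'=e_v$ with $v\in O(F)$, it is $(\tau(F)+f,\,O(F)-v)$.
\item If $f'$ is the edge added at $v$ in passing to $H^{++}$, it is $(\tau(F)+f,\,O(F)+v)$, where $v\notin O(F)$.
\end{itemize}
In each case $F''$ is as required. \qed

\appendix
\section*{Appendix: Reducing the capacities}
\refstepcounter{section}

Here we prove Lemma~\ref{lm:cap}. Let $n:=|VG|$, and let $LP(c,r)$ be the linear relaxation of (B). Add $\eps^i$ to the cost of the $i$-th edge, with $\eps>0$ small. Then the costs are positive, and integer optima are optimal for the original costs. Moreover, each feasible $LP(c,r)$, even with real $c$ and $r$, has a unique optimum $x^*(c,r)$. It is the lexicographically least optimum for the original costs, so it can be computed in polynomial time.

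\subsection{Proximity}

\begin{lemma}\label{lm:sens}
If $LP(c,r)$ and $LP(c_0,r_0)$ are feasible, then
\[
\|x^*(c,r)-x^*(c_0,r_0)\|_\infty\le\|r-r_0\|_1+2\|c-c_0\|_1 .
\]
\end{lemma}

\begin{proof}
Along the segment between the two sets of data, $x^*$ is continuous and piecewise linear. Consider a piece on which the active constraints do not change. By the usual uncrossing argument (see~\cite{Ja,Fu}), $x^*$ is determined by its active bounds and by a laminar family of active cut constraints, which form a square nonsingular system on the other edges. The sets of one terminal form a chain, and sets of different terminals are disjoint.

Subtract from each equation its predecessor in the chain. Each column then has at most two nonzero entries, equal to $\pm1$. So the square matrix is the incidence matrix of a bidirected graph. Each component is a tree with one more edge, which either has a single end or closes a cycle. A unit right-hand side is carried along the tree to that edge, or to the cycle, where it splits into halves. Hence the entries of the inverse matrix are at most 1 in absolute value.

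Each $r(t)$ enters at most one right-hand side, and each $c(e)$ at most two. Summing over the pieces gives the bound.
\end{proof}

\begin{lemma}\label{lm:prox}
Some optimal solution $x$ of (B) satisfies $\|x-x^*(c,r)\|_\infty\le30n^2$.
\end{lemma}

\begin{proof}
Build $H$ as in Subsection~\ref{ssec:trans}, but let the costs of inner edges be a large multiple of the perturbed $a$, and put $m+12n$ edges at each $t^*$. Give $r(t)$ of these edges a very negative cost $-L$. An optimal packing $F$ contains all edges of cost $-L$, and its load $x$ solves (B). Its $T$-paths and arms repeat no nodes.

Delete the edges of the at most $n$ claws of $F$. The rest $M$ of $F$ is basic in the remaining network. Take $\ell$, $w$, $U$ and $\calL$ as in Subsection~\ref{ssec:dual}, without subdividing edges. Since $|\calL|\le2n$, \eqref{eq:cs} shows that at most $2n$ edges of $M\sd U$ have $w\ne0$. Delete these edges and the paths of $M$ through them.

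We obtain a network $H_0$ and a packing $M_0$ of geodesics, which contains all edges of $H_0$ with $w<0$ and none with $w>0$. Let $x_0$ be its load. Let $c_0(e)$ count the remaining copies of $e$, and let $r_0(t)$ count the remaining edges of cost $-L$ at $t^*$. At most $5n$ paths and arms and $2n$ further edges were deleted, so
\[
\|x-x_0\|_\infty\le5n,\qquad\|r-r_0\|_1\le10n,\qquad\|c-c_0\|_1\le7n^2 .
\]
By Lemma~\ref{lm:sens}, it suffices to show that the feasible solution $x_0$ of $LP(c_0,r_0)$ is optimal.

Let $x'$ be another feasible solution, and let $d(t)$ be the minimum of $x'(\delta(X))$ over the $t$-sets. Define $y\in[0,1]^{EH_0}$ by spreading $x'(e)$ over the copies of $e$ and $d(t)$ over the edges at $t^*$, with value 1 on those of cost $-L$. By \eqref{eq:ext} and \eqref{eq:balls}, $\ell\cdot y\ge\lambda\,d(T)$. Hence
\[
b\cdot y=w\cdot y+\ell\cdot y-\lambda\,d(T)\ \ge\ w(M_0)=b(M_0),
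\]
which gives $a\cdot x'\ge a\cdot x_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:cap}}

Put $x^*:=x^*(c,r)$. The theorem of Lov\'asz~\cite{Lo} and Cherkassky~\cite{Ch} gives a fractional packing of $T$-paths within the capacities $x^*$ in which the paths at each terminal $t$ have total weight equal to the minimum of $x^*(\delta(X))$ over the $t$-sets. Such a packing, with polynomially many simple paths $P_1,\dots,P_k$ and weights $\alpha_i$, is found by linear programming and flow decomposition. Its load satisfies \eqref{eq:B}, so it equals $x^*$.

Put $\Delta:=30n^2|EG|$ and $\beta_i:=\max\{0,\lfloor\alpha_i\rfloor-\Delta\}$. Let $y$ be the load of the paths with weights $\beta_i$, and let $q(t)$ be the total $\beta$-weight of the paths at $t$. Define
\[
c':=\min\{c-y,\ (k+1)(\Delta+1)\},\qquad r':=\max\{0,\ r-q\}.
\]
If $x'$ is feasible for $(c',r')$, then $x'+y$ is feasible for $(c,r)$. It remains to check that $x-y$ is feasible for $(c',r')$, where $x$ is given by Lemma~\ref{lm:prox}. Note that $\|x-x^*\|_1\le\Delta$.

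We have $x^*-y\le k(\Delta+1)$ everywhere, and $x^*-y\ge\Delta$ wherever $y>0$. So $0\le x-y\le c'$.

Let $X$ be a $t$-set. Suppose that each $P_i$ with $\beta_i>0$ has exactly one edge in $\delta(X)$ if it ends at $t$, and none otherwise. Then $y(\delta(X))=q(t)$, and the constraint for $X$ holds. If some such $P_i$ has more edges in $\delta(X)$, then
\[
(x^*-y)(\delta(X))\ge r(t)-q(t)+\Delta,
\]
and again $(x-y)(\delta(X))\ge r(t)-q(t)$. \qed

\begin{thebibliography}{99}\small

\bibitem{AK} E.~Anshelevich and A.~Karagiozova, Terminal backup, 3D matching, and covering cubic graphs, \emph{SIAM J. Comput.} 40 (2011).

\bibitem{BK} M.A.~Babenko and A.V.~Karzanov, Min-cost multiflows in node-capacitated undirected networks, \emph{J. Comb. Optim.} 24 (2012); arXiv:1001.0125.

\bibitem{BKM} A.~Bern\'ath, Y.~Kobayashi and T.~Matsuoka, The generalized terminal backup problem, \emph{SIAM J. Discrete Math.} 29 (2015).

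\bibitem{BH} A.~Bj\"orklund and T.~Husfeldt, Shortest two disjoint paths in polynomial time, \emph{SIAM J. Comput.} 48 (2019).

\bibitem{Ch} B.V.~Cherkassky, A solution of a problem on multicommodity flows in a network, \emph{Ekonomika i Matematicheskie Metody} 13 (1977), in Russian.

\bibitem{CHP} G.~Cornu\'ejols, D.~Hartvigsen and W.~Pulleyblank, Packing subgraphs in a graph, \emph{Oper. Res. Lett.} 1 (1982).

\bibitem{DW} A.W.M.~Dress and W.~Wenzel, A simple proof of an identity concerning Pfaffians of skew symmetric matrices, \emph{Adv. Math.} 112 (1995).

\bibitem{EJ} J.~Edmonds and E.L.~Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Program.} 5 (1973).

\bibitem{Fi} M.E.~Fisher, On the dimer solution of planar Ising models, \emph{J. Math. Phys.} 7 (1966).

\bibitem{Fu} T.~Fukunaga, Approximating the generalized terminal backup problem via half-integral multiflow relaxation, \emph{SIAM J. Discrete Math.} 30 (2016); arXiv:1409.5561.

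\bibitem{Hi} H.~Hirai, L-extendable functions and a proximity scaling algorithm for minimum cost multiflow problem, \emph{Discrete Optim.} 18 (2015); arXiv:1411.4444.

\bibitem{HI} H.~Hirai and M.~Ikeda, Node-connectivity terminal backup, separately-capacitated multiflow, and discrete convexity, \emph{Proc. ICALP 2020}; arXiv:2008.10052.

\bibitem{HP} H.~Hirai and G.~Pap, Tree metrics and edge-disjoint $S$-paths, \emph{Math. Program.} 147 (2014).

\bibitem{Ja} K.~Jain, A factor 2 approximation algorithm for the generalized Steiner network problem, \emph{Combinatorica} 21 (2001).

\bibitem{K94} A.V.~Karzanov, Minimum cost multiflows in undirected networks, \emph{Math. Program.} 66 (1994).

\bibitem{K97} A.V.~Karzanov, Multiflows and disjoint paths of minimum total cost, \emph{Math. Program.} 78 (1997).

\bibitem{Lo} L.~Lov\'asz, On some connectivity properties of Eulerian graphs, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976).

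\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
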